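\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\newcounter{para}[section]
\renewcommand{\thepara}{\thesection.\arabic{para}}
\newcommand{\head}[1]{\medskip\textbf{#1}\ }
\newcommand{\claim}[2]{\medskip\refstepcounter{para}\label{#2}\textbf{\thepara. #1.}\ }
\newcommand{\proof}{\textbf{\emph{Proof}.}\ }
\newcommand{\eproof}{\ $\blacksquare$}
\newcommand{\F}{\mathcal F}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Kb}{K^{\mathrm{bd}}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\hocolim}{hocolim}

\title{Fredholm operators with bounded kernels:\\ unstable classifying spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textbf{\emph{Contents}}

1. Introduction\\
2. Spectral gaps\\
3. Characteristic classes\\
4. Families over classifying spaces\\
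5. Supercharacters\\
6. The homotopy fiber\\
7. Undecidability

{\small All operators are bounded and act in a separable infinite-dimensional complex Hilbert space $H$. Spaces of operators carry the norm topology. An \emph{equivalence} is a weak homotopy equivalence.}

\section{Introduction}

\head{Kernels and the index.}
Let $\F$ be the space of Fredholm operators, and let $\hat\F$ be the space of self-adjoint Fredholm operators with essential spectrum on both sides of $0$. These spaces classify $K^0$ and $K^1$ \cite{A,ASi}. Segal \cite{S} explained this by keeping only the kernels of the operators and the way in which the kernels jump. Ivanov \cite{I} turned the explanation into a complete theory.

That theory is stable: it puts no limit on the dimension of kernels. In applications the index is often used to force kernels to be large, and one meets the corresponding unstable question. \emph{Given the index of a family, how small can its kernels be made by a homotopy?} The classical lower bounds come from the characteristic classes of Koschorke \cite{K}. See \cite{AJ,ASe2} for their uses, and \cite{H} for recent work on odd Koschorke classes.

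We answer this question exactly for families over the classifying spaces of finite $p$-groups and of tori. We also prove that for families over finite complexes no algorithm can answer it. The space which governs the question turns out to play the role of a classifying space for the Lie supergroup $GL(m|n)$.

\head{The unstable classifying spaces.}
Let $\F_{m,n}\subset\F$ consist of the operators of index $m-n$ with kernel of dimension $\leqslant m$, or, equivalently, with cokernel of dimension $\leqslant n$. Taking adjoints interchanges $m$ and $n$, and we assume throughout that $m\geqslant n$. Let $\hat\F_n\subset\hat\F$ consist of the operators with kernel of dimension $\leqslant n$. The space $\F_{m,0}$ is equivalent to $BU(m)$, so the new cases are those with $n\geqslant1$.

Call a class in $K(X)$ \emph{bounded} if it is the index of a family whose kernels and cokernels have bounded dimension. Such classes form a subring $\Kb(X)$. Let $R(G)$ be the complex representation ring of a group $G$.

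\head{Theorem A.}
\emph{Let $G$ be a finite $p$-group. The index is a bijection from the set of homotopy classes of maps $BG\to\F_{m,n}$ onto the set of classes $[V]-[W]\in R(G)\subset K(BG)$, where $V,W$ are representations of dimensions $m,n$.}

So over $BG$ the index remains a complete invariant when both the families and the homotopies are required to respect the bound. For example, the reduced $K$-group of $\R P^\infty$ is the group of $2$-adic integers, topologically generated by $L-1$ with $L$ the non-trivial complex line bundle. The class $a(L-1)$ is bounded exactly when $a\in\Z$, and then the best bound is $|a|$.

In fact we determine the whole mapping space after $p$-completion, also in the self-adjoint case. See Theorem \ref{maps} and Corollary \ref{components}. One consequence is that no iterated loop map of the inclusion $\hat\F_n\to\hat\F$ has a homotopy section. See Corollary \ref{nosection}.

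The theorem of Atiyah and Segal \cite{ASe1} identifies $K(BG)$ with a completion of $R(G)$. Bounding the kernels removes the completion.

\head{Theorem B.}
\emph{If $G$ is a finite $p$-group or a compact connected Lie group, then $\Kb(BG)=R(G)$.}

See Theorem \ref{compact}, which also treats arbitrary finite groups.

\head{The supergroup $GL(m|n)$.}
A function of $x_1,\dots,x_m,y_1,\dots,y_n$ is \emph{supersymmetric} if it is symmetric in each group of variables and if the substitution $x_m=y_n=t$ gives a result independent of $t$. Let $\Lambda_{m,n}$ and $J_{m,n}$ be the rings of supersymmetric polynomials and of supersymmetric Laurent polynomials over $\Z$. By Sergeev and Veselov \cite{SV}, $J_{m,n}$ is the ring of supercharacters of finite-dimensional representations of $GL(m|n)$.

\head{Theorem C.}
\emph{There are ring isomorphisms $H^*(\F_{m,n};\Z)=\Lambda_{m,n}$ and $\Kb(\F_{m,n})=J_{m,n}$. Under the second one, the restriction to $\F_{m-1,n-1}$ is the map induced by the Duflo--Serganova functor.}

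See Proposition \ref{cohomology} and Theorem \ref{super}. The first isomorphism is a topological form of known results about degeneracy loci \cite{K,P}. The new one is the second. It classifies all natural operations which turn families in $\F_{m,n}$ into bounded $K$-theory classes. Vector bundles would not do here: for $n\geqslant1$ they give only the powers of the Berezinian and their sums.

\head{The obstructions.}
The obstructions to deforming a family into $\F_{m,n}$ have coefficients in the homotopy groups of the homotopy fiber of $\F_{m,n}\to\F$. We compute all these groups rationally. Let $(q)_k=(1-q)\cdots(1-q^k)$.

\head{Theorem D.}
\emph{For $n\geqslant1$ this homotopy fiber is rationally a wedge of spheres. Its reduced Poincar\'e series is}
\[
\sum_{j\geqslant0}\ t^{\,2(m+1)(n+1+j)+j^2-1}\ \frac{(q)_{n+j}}{(q)_n\,(q)_j\,(q)_{n+1+j}}\,,\qquad q=t^2 .
\]

See Theorem \ref{fiber}. Thus the rational homotopy Lie algebra of the fiber is free on infinitely many generators, while for $n=0$ it is abelian. Whitehead products make the obstruction theory non-linear, to the following extent.

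\head{Theorem E.}
\emph{Let $m\geqslant n\geqslant1$. There are a finite simplicial complex $X_0$ and a family $\varphi\colon X_0\to\F_{m+1,n+1}$ with the following property. No algorithm decides, given a finite simplicial complex $X$ and a simplicial map $g\colon X\to X_0$, whether $\varphi\circ g$ is homotopic in $\F$ to a family in $\F_{m,n}$. The same is true for $\hat\F_n\subset\hat\F_{n+1}\subset\hat\F$.}

See Theorem \ref{undecidable}. Already the question whether the two-dimensional kernels of a self-adjoint family can be removed is undecidable. In particular, Koschorke's classes cannot be extended to a complete system of effectively computable obstructions.

\head{Earlier work and methods.}
Covering spaces of operators according to the position of a spectral gap is the method of \cite{S,I}. We index the gaps by the number of small singular values, which makes the covering finite.

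For $n=0$ Theorem A is due to Dwyer and Zabrodsky \cite{DZ}. Analogues of Theorem B for vector bundles are due to Adams \cite{Ad} and to Jackowski and Oliver \cite{JO}. The passage from compact Lie groups to homotopy colimits of their classifying spaces follows \cite{BK,BLO}. The algebraic step in Theorem D is the familiar fact that an ideal with a linear resolution, generated in degree $\geqslant2$, is Golod \cite{BF}. Encoding Diophantine equations by Whitehead products is an idea of \v Cadek, Kr\v c\'al, Matou\v sek, Vok\v r\'\i nek and Wagner \cite{C}, developed by Manin \cite{Ma}. In their extension problems the constant terms come from a map prescribed on a subcomplex. Here nothing is prescribed, and the index itself has to force these terms.

\section{Spectral gaps}

\head{Notations.}
In the \emph{general case} $B$ denotes the component of $\F$ of index $m-n$. In the \emph{self-adjoint case} $B=\hat\F$. In both cases $E_r\subset B$ is the open set of operators with cokernel of dimension $\leqslant r$. So $E_n$ is $\F_{m,n}$ or $\hat\F_n$.

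Let $\mu_0(A)=0$, and for $r\geqslant1$ let $\mu_r(A)$ be the infimum of $\|A^*|_V\|$ over the $r$-dimensional subspaces $V\subset H$. These functions are continuous, $\mu_r\leqslant\mu_{r+1}$, and $E_n=\{\mu_{n+1}>0\}$. Hence $E_n$ is covered by the open sets
\[
O_r=\{A\in B\mid\mu_r(A)<\mu_{r+1}(A)\},\qquad 0\leqslant r\leqslant n .
\]
For a non-empty set $S=\{r_0<\dots<r_k\}$ let $O_S=\bigcap_{r\in S}O_r$. By the min-max principle and the polar decomposition, an operator $A\in O_S$ splits continuously into an orthogonal sum of operators
\[
A_j\colon V_j\longrightarrow W_j,\qquad j=0,1,\dots,k,\infty .
\]
Here $\dim W_0=r_0$ and $\dim W_j=r_j-r_{j-1}$ for $1\leqslant j\leqslant k$. The norm of each of $|A_0|,\dots,|A_k|$ is less than the bottom of the spectrum of the next term in the list $|A_0|,\dots,|A_k|,|A_\infty|$. In particular $A_j$ is invertible for $j\ne0$.

\head{Frames.}
In the general case a \emph{frame} of $A$ consists of orthonormal bases of $V_0,W_0,V_1,\dots,V_k$. The unitary part of $A_j$ then provides a basis of $W_j$ for $1\leqslant j\leqslant k$. Framed operators form a principal bundle $Z_S\to O_S$ with the group
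\[
L_S=U(r_0+m-n)\times U(r_0)\times\prod\nolimits_{j=1}^kU(r_j-r_{j-1}).
\]
For $S'\subset S$, concatenating and forgetting bases gives homomorphisms $L_S\to L_{S'}$ and equivariant maps $Z_S\to Z_{S'}$, compatible with compositions. The index of the tautological family over $O_S$ is $[V_0]-[W_0]$.

In the self-adjoint case $V_j=W_j$, and a frame consists of bases of $V_0$ and of the positive and negative subspaces of $A_1,\dots,A_k$. Now $O_S$ is a finite disjoint union of open pieces, according to the signatures of these operators. Each piece has its own bundle $Z_S$ and its own product of unitary groups $L_S$. Statements about $O_S$ refer to each piece.

\head{Group actions.}
Let $G$ be a finite group acting unitarily on $H$, with every irreducible representation occurring infinitely often. Let $B^G$ be the space of equivariant operators in $B$. In the self-adjoint case we include only those operators which have essential spectrum on both sides of $0$ on each isotypic component. Let $E_n^G$ and $O_S^G$ be the intersections with $B^G$. For a homomorphism $\rho\colon G\to L_S$ let $C(\rho)$ be the centralizer of its image. Let $Z_S^\rho$ be the space of framed operators from $O_S^G$ such that $G$ acts in the frame by $\rho$.

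\claim{Lemma}{frames}
\emph{The spaces $Z_S^\rho$ are weakly contractible. Hence $O_S\simeq BL_S$ and $O_S^G\simeq\coprod_\rho BC(\rho)$, where $\rho$ runs over the conjugacy classes of homomorphisms $G\to L_S$.}

\proof
A point of $Z_S^\rho$ consists of three kinds of equivariant data.

(i) The bases, that is, isometric embeddings into $H$ of fixed finite-dimensional representations.

(ii) The unitary part of $A_\infty$. In the self-adjoint case it is a polarization of $V_\infty$.

(iii) The operators $A_0,|A_1|,\dots,|A_k|,|A_\infty|$, subject to the above inequalities. In the self-adjoint case $A_0$ is Hermitian and the others commute with the corresponding unitary parts.

For fixed (i) and (ii) the data (iii) form a convex set containing the tuple of scalars $(0,1,\dots,k+1)$. A linear homotopy therefore retracts $Z_S^\rho$ onto the space of data (i), (ii). The latter is a bundle over the space of data (i), which is a product of contractible Stiefel manifolds. The fiber is a finite product of unitary groups of Hilbert spaces, or of spaces of polarizations. These are contractible by \cite{Ku} and \cite{ASi}.

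The conjugacy class of the action of $G$ in a frame is locally constant. Hence $O_S^G=\coprod Z_S^\rho/C(\rho)$. The trivial group gives the statement about $O_S$.\eproof

In particular $O_n\simeq BL$, where $L=U(m)\times U(n)$ in the general case and $L=U(n)$ in the self-adjoint case. Let $N$ be the representation of $L$ on linear maps $\C^m\to\C^n$, respectively on Hermitian $n\times n$ matrices.

\claim{Lemma}{thom}
\emph{For $n\geqslant1$ the pair $(O_n,\,O_n\cap E_{n-1})$ is equivalent to the pair formed by the vector bundle $EL\times_LN$ and the complement of its zero section.}

\proof
The matrix $A_0$ defines an equivariant map $Z_{\{n\}}\to N$ between weakly contractible spaces. An operator lies in $E_{n-1}$ exactly when $A_0\ne0$. Over $N\smallsetminus0$ this map is again an equivalence: use the linear homotopy from $(A_0,|A_\infty|)$ to $(A_0/\|A_0\|,\,2)$ in the previous proof. Now pass to homotopy orbits.\eproof

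\section{Characteristic classes}

Let $T\subset U(m)\times U(n)$ be the diagonal torus. Lemma \ref{frames} gives a map $BT\to\F_{m,n}$. Write $H^*(BT;\Z)=\Z[x_1,\dots,x_m,y_1,\dots,y_n]$. The total Chern class $1+c_1+c_2+\cdots$ of the index restricts to $\prod(1+x_i)\big/\prod(1+y_j)$.

\claim{Proposition}{cohomology}
\emph{The space $\F_{m,n}$ is simply connected. Its homology is free of finite type and vanishes in odd degrees. Restriction to $BT$ is an isomorphism $H^*(\F_{m,n};\Z)\to\Lambda_{m,n}$.}

\proof
All the sets $O_S$ are simply connected, which implies the first claim. For the others we use induction on $n$ with $m-n$ fixed, starting with $E_0\simeq BU(m)$. By excision, Lemma \ref{thom} and the Thom isomorphism, the homology of $(E_n,E_{n-1})$ is that of $BL$ shifted by $2mn$. This proves the second claim and gives an exact sequence
\[
0\longrightarrow H^{*-2mn}(BL)\longrightarrow H^*(E_n)\longrightarrow H^*(E_{n-1})\longrightarrow0 .
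\]
The group $L_{\{n-1,n\}}$ is $U(m-1)\times U(n-1)\times U(1)$. Its last factor maps diagonally to $L_{\{n\}}$ and trivially to $L_{\{n-1\}}$. Hence the restriction of a class to $BT$ is supersymmetric, and the substitution $x_m=y_n$ corresponds to the restriction to $E_{n-1}$.

The kernel of this substitution in $\Lambda_{m,n}$ is $e\cdot H^*(BL)$, where $e=\prod(y_j-x_i)$ is the Euler class of $N$. This is the isomorphic image of the left term of the sequence. The induction step follows.\eproof

\head{Generators and relations.}
The ring $\Lambda_{m,n}$ is generated by $c_1,c_2,\dots$. Its defining relations are the maximal minors of the matrix
\begin{equation}\label{hankel}
(\,c_{a-b}\,),\qquad a>m,\quad 0\leqslant b\leqslant n .
\end{equation}
See \cite{P} and \cite[Section 3]{Se}. Since $m\geqslant n$, all entries have positive degree.

\claim{Lemma}{spheres}
\emph{For $n\geqslant1$ and $j\geqslant3$ the map $\pi_j(E_n)\otimes\Q\to\pi_j(B)\otimes\Q$ is onto, in both the general and the self-adjoint case. The map $\pi_1(E_n)\to\pi_1(B)$ is onto.}

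\proof
Let $J\in\hat\F$ satisfy $J^2=1$, and let $\C^{k+1}$ be a subspace on which $J=1$. For a line $\ell\subset\C^{k+1}$ with orthogonal projection $P_\ell$ consider
\[
J+(t-1)P_\ell\ \in\ \hat\F_1,\qquad -1\leqslant t\leqslant1 .
\]
For $t=\pm1$ these operators lie in the contractible space of polarizations. Coning off inside this space, we get a map from the suspension of $\C P^k$ to $\hat\F_1$. The Atiyah--Singer equivalence $A\mapsto\exp(\pi iA)$, see \cite{ASi} or \cite[Section 16]{I}, takes it to the standard map defined by complex reflections. That map is non-zero on rational homology in the degrees $3,5,\dots,2k+1$. The rational homology of a suspension is spherical, and the first claim follows for $\hat\F$. A fixed $\ell$ gives a loop of spectral flow $\pm1$, proving the second.

The map $A\mapsto\cos t+iA\sin t$, $0\leqslant t\leqslant\pi$, is an equivalence $\hat\F\to\Omega\F$ \cite{ASi}. It takes $\hat\F_1$ to paths in $\F_{1,1}$. This gives the first claim for $\F_{1,1}$. For other indices add a fixed surjective operator. The components of $\F$ are simply connected.\eproof

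\section{Families over classifying spaces}

\head{Two known theorems.}
Let $G$ be a finite $p$-group, and let $X^\wedge$ denote the Bousfield--Kan $p$-completion. We use the following results.

(DZ) If $L$ is a compact connected Lie group, the homomorphisms $C(\rho)\times G\to L$ induce an equivalence $\coprod_\rho BC(\rho)^\wedge\to\Map(BG,BL^\wedge)$. See \cite{DZ,BN}.

(BLO) Let $D$ be a diagram of spaces over a finite poset. Suppose that for each subgroup $Q\subset G$ all spaces $\Map(BQ,D(S))$ are $p$-complete and have finite mod $p$ cohomology in each degree. Then the natural map
\[
\bigl(\hocolim\Map(BG,D)\bigr)^\wedge\longrightarrow\Map\bigl(BG,(\hocolim D)^\wedge\bigr)
\]
is an equivalence. This is a special case of \cite[Proposition 4.2]{BLO}.

\head{From equivariant operators to families.}
By Kuiper's theorem there is a map $u\colon EG\to U(H)$ such that $u(ge)=g\,u(e)$. The formula $\Phi(A,e)=u(e)^{-1}A\,u(e)$ defines a map
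\[
\Phi\colon B^G\times BG\longrightarrow B .
\]
It preserves the functions $\mu_r$, and hence the sets $E_n$ and $O_S$.

\claim{Theorem}{maps}
\emph{In both the general and the self-adjoint case, $\Phi$ induces an equivalence $(E_n^G)^\wedge\to\Map(BG,E_n^\wedge)$.}

\proof
Applying $u(e)^{-1}$ to frames lifts $\Phi$ to a map $Z_S^\rho\times EG\to Z_S$, equivariant with respect to $C(\rho)\times G\to L_S$. By Lemma \ref{frames} and (DZ), the map $O_S^G\to\Map(BG,O_S^\wedge)$ is therefore a mod $p$ homology equivalence. These maps are natural in $S$. Hence so is their homotopy colimit
\[
\hocolim O_S^G\longrightarrow\hocolim\Map(BG,O_S^\wedge).
\]
A space with an open covering is equivalent to the homotopy colimit of the finite intersections \cite{DI}. So the source is equivalent to $E_n^G$, and $(\hocolim O_S^\wedge)^\wedge\simeq E_n^\wedge$. Finally, (DZ) for the subgroups of $G$ shows that the diagram $S\mapsto O_S^\wedge$ satisfies the assumptions of (BLO).\eproof

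\claim{Corollary}{components}
\emph{Theorem A holds.}

\proof
The space $\F_{m,n}$ is simply connected and of finite type. So the fiber of $\F_{m,n}\to\F_{m,n}^\wedge$ has uniquely $p$-divisible homotopy groups, and by obstruction theory the two spaces receive the same homotopy classes of maps from $BG$. Completion does not change the set of components. Hence $[BG,\F_{m,n}]=\pi_0(E_n^G)$.

By Lemma \ref{frames} the components of $O_r^G$ are the isomorphism classes of pairs $(V,W)$ of representations of dimensions $r+m-n$ and $r$. The intersections $O_r^G\cap O_s^G$ identify $(V,W)$ with $(V\oplus U,W\oplus U)$. Every pair is thus identified with a unique pair without common irreducible summands, and this pair is determined by $[V]-[W]$. The index of the corresponding family is the image of $[V]-[W]$ in $K(BG)$. For a $p$-group the map $R(G)\to K(BG)$ is injective \cite{A2}.\eproof

\claim{Corollary}{nosection}
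\emph{For all $n$ and $j$ the maps $\Omega^j\F_{n,n}\to\Omega^jB$ and $\Omega^j\hat\F_n\to\Omega^j\hat\F$ have no homotopy sections.}

\proof
Take a $p$-group $G$ with an irreducible representation of dimension $>n$. Let $r$ be the number of its irreducible representations, and let $r'<r$ be the number of those of dimension $\leqslant n$. Choose $i>j+1$ with $\pi_i(B)=\Z$, and use constant maps into the contractible space $E_0$ as base points. By \cite{A2},
\[
\pi_i\Map(BG,B)=K(BG),\qquad\pi_i\Map(BG,B^\wedge)=R(G)\otimes\Z_p ,
\]
and the first group maps onto $R(G)/p$. If a section exists, then $\pi_i\Map(BG,E_n)$ maps onto $R(G)/p$, and hence so does $\pi_i\Map(BG,E_n^\wedge)$.

The base component of $B^G$ is a product of $r$ copies of $B$, one for each irreducible representation. An operator from $E_n^G$ is invertible on the isotypic components of the irreducibles of dimension $>n$. So, on the base components, $E_n^G\to B^G$ factors up to homotopy through a product of $r'$ copies of $B$. By Theorem \ref{maps}, the map $\pi_i\Map(BG,E_n^\wedge)\to R(G)/p$ factors through $\Z_p^{\,r'}$. It cannot be onto.\eproof

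\claim{Lemma}{torus}
\emph{Let $T$ be any torus. The indices of maps $BT\to\F_{m,n}$ are exactly the classes $[V]-[W]$, where $V,W$ are representations of $T$ of dimensions $m,n$.}

\proof
Such classes are realized in $O_n\simeq BU(m)\times BU(n)$. Conversely, let $\xi$ be the index of a map to $\F_{m,n}$. Fix a prime $p$, and let $T_k\subset T$ be the subgroup of elements of order dividing $p^k$. By Theorem A the restriction of $\xi$ to $BT_k$ is a sum of $m$ characters minus a sum of $n$ characters. Such presentations form an inverse system of finite non-empty sets. An element of the limit gives $\alpha_i,\beta_j\in H^2(BT;\Z_p)$. Since $H^*(BT;\Z/p^k)$ embeds in $H^*(BT_k;\Z/p^k)$, we get
\[
c(\xi)\,\prod\nolimits_{j=1}^n(1+\beta_j)=\prod\nolimits_{i=1}^m(1+\alpha_i).
\]
The existence of polynomials $P,Q$ of degrees $\leqslant m$ and $\leqslant n$, with constant term $1$ and with $c(\xi)Q=P$, is a linear problem over $\Q$. It is solvable over $\Q_p$, and hence over $\Q$. Take $P,Q$ coprime. For every $p$ they divide the above products, and so split into factors $1+\gamma$ with linear forms $\gamma$ over $\Z_p$.

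Consequently $P$ and $Q$ split into such factors over $\overline{\Q}$, and the minimal polynomial of each coefficient of a form $\gamma$ has all its roots in $\Z_p$, for every $p$. This polynomial has integer coefficients and splits modulo every prime. By the Frobenius density theorem it is linear. So the forms $\gamma$ are characters of $T$. After adding trivial characters we get $V,W$ of dimensions $m,n$ with $c(\xi)=c(V)/c(W)$. A class in $K(BT)$ is determined by its rank and its Chern classes.\eproof

\claim{Theorem}{compact}
\emph{Theorem B holds. For an arbitrary finite group $G$, a class in $K(BG)$ is bounded if and only if its restriction to each Sylow subgroup $P$ belongs to $R(P)$.}

\proof
Differences of vector bundles are bounded, by Lemma \ref{frames}. For $p$-groups the converse is contained in Theorem A. Let $G$ be compact and connected, with maximal torus $T$. By Lemma \ref{torus} a bounded class restricts to an element of $R(T)$. This element is invariant under the Weyl group, and so comes from $R(G)$. It remains to recall that $K(BG)\to K(BT)$ is injective.

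For a finite group the condition is necessary by Theorem A. If it holds, the restrictions to all subgroups of prime power order form a compatible system of virtual representations. Every such system comes from a difference of vector bundles over $BG$ \cite{JO}. Classes in $K(BG)$ are determined by their restrictions to Sylow subgroups \cite{A2}.\eproof

\section{Supercharacters}

\head{Tensor operations on families.}
An operator $A$ defines an odd self-adjoint operator $D$ in the graded space $H\oplus H$, with blocks $A$ and $A^*$. The even and odd parts of $\ker D$ are $\ker A$ and $\ker A^*$. On a graded tensor product,
\[
(D\otimes1+1\otimes D')^2=D^2\otimes1+1\otimes D'^{\,2}.
\]
So $D\otimes1+1\otimes D'$ is Fredholm with kernel $\ker D\otimes\ker D'$. This construction represents the product in $K$-theory. Together with direct sums and adjoints it shows that $\Kb(X)$ is a ring.

In the same way $D$ defines an operator in the $k$-th graded tensor power of $H\oplus H$. It commutes with the symmetric group, acting with the usual signs. Let $\mathrm{Sym}^kD$ be its restriction to the invariants. This operator depends continuously on $D$, and its kernel is the graded symmetric power of $\ker D$. Hence $\mathrm{Sym}^k$ preserves boundedness of kernels. So does complex conjugation.

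Let $X_i,Y_j$ be the basic characters of the diagonal torus $T\subset U(m)\times U(n)$. We regard $J_{m,n}$ as a subring of $R(T)=\Z[X_i^{\pm1},Y_j^{\pm1}]$. Define $h_k$ by
\[
\sum h_kt^k=\prod(1-Y_jt)\Big/\prod(1-X_it).
\]
Let $h_k^*$ be obtained from $h_k$ by inverting the variables, and let $\mathrm{Ber}=\prod X_i\big/\prod Y_j$. The elements $h_k$, $h_k^*$ and $\mathrm{Ber}^{\pm1}$ generate $J_{m,n}$. See \cite{SV} and \cite[Section 4]{Se}.

\claim{Theorem}{super}
\emph{Restriction to $BT$ is an isomorphism $\Kb(\F_{m,n})\to J_{m,n}$. It turns the restriction to $\F_{m-1,n-1}$ into the substitution $X_m=Y_n$. If $n\geqslant1$, the class of every vector bundle over $\F_{m,n}$ is a sum of powers of $\mathrm{Ber}$.}

\proof
By Proposition \ref{cohomology} the space $\F_{m,n}$ is equivalent to a complex of finite type with only even cells. So its Chern character is injective. Since its cohomology embeds in that of $BT$, so does its $K$-theory.

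By Lemma \ref{torus} a bounded class restricts to a Laurent polynomial. The restriction factors through $BU(m)\times BU(n)$, so this polynomial is symmetric in each group of variables. Restricting to $O_{\{n-1,n\}}$, as in the proof of Proposition \ref{cohomology}, shows that it is supersymmetric and proves the second claim.

Apply $\mathrm{Sym}^k$ to the tautological family. Over $O_n$ the resulting operators preserve the finite-dimensional graded subbundle $\mathrm{Sym}^k(V_0\oplus W_0)$, with $V_0$ even and $W_0$ odd, and are invertible on its complement. So their index restricts to $h_k$. The conjugate family gives $h_k^*$. The line bundles with first Chern classes $\pm c_1$ give $\mathrm{Ber}^{\pm1}$. This proves surjectivity.

By Lemma \ref{torus} with $n=0$, the class of a vector bundle restricts to an actual representation of $T$. By supersymmetry its character is constant on each circle on which $X_i=Y_j$ and all other variables are equal to $1$. So every weight is trivial on all these circles, and is therefore a power of $\mathrm{Ber}$.\eproof

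The substitution $X_m=Y_n$ is the map induced on supercharacters by the Duflo--Serganova functor \cite{HR}. This completes the proof of Theorem C.

\section{The homotopy fiber}

\claim{Lemma}{formal}
\emph{The space $\F_{m,n}$ is formal over $\R$.}

\proof
The equivalences $O_S\leftarrow Z_S\times_{L_S}EL_S\to BL_S$ are natural in $S$. Hence $\F_{m,n}\simeq\hocolim BL_S$ for a diagram of homomorphisms of compact connected Lie groups. For such a group the Chern--Weil map is a quasi-isomorphism from the algebra of invariant polynomials to the simplicial de Rham algebra of the classifying space, and it is natural for homomorphisms \cite{Du}. So the real cochain algebra of $\F_{m,n}$ is quasi-isomorphic to the homotopy limit $\mathcal A$ of the algebras $H^*(BL_S;\R)$ with zero differentials.

Restrictions map $H^*(\F_{m,n};\R)$ to the ordinary limit of these algebras, and hence to $\mathcal A$. The induced endomorphism of $H^*(\F_{m,n};\R)$ does not change the restriction of a class to $O_n$. By Proposition \ref{cohomology} it is the identity.\eproof

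\claim{Theorem}{fiber}
\emph{Theorem D holds.}

\proof
The fiber is simply connected, since $\F_{m,n}\to B$ is an isomorphism on $\pi_1$ and $\pi_2$. The minimal model of $B\simeq BU$ is $\Lambda=\R[c_1,c_2,\dots]$. Let $I\subset\Lambda$ be the ideal of maximal minors of (\ref{hankel}). By Lemma \ref{formal} the fiber has the model
\[
\mathcal K=\Lambda/I\otimes\textstyle\bigwedge(z_1,z_2,\dots),\qquad dz_k=c_k ,
\]
whose cohomology is $\mathrm{Tor}^\Lambda(\Lambda/I,\R)$.

The rows of (\ref{hankel}) with $a\leqslant M$ form a generic Hankel matrix, up to the order of columns. Its maximal minors have the generic codimension, and the Eagon--Northcott complex is their minimal resolution \cite[Chapter 6]{E}. Let $M\to\infty$. We find that $\mathrm{Tor}_{j+1}$ has a basis indexed by the sequences
\[
m<a_1<\dots<a_{n+1+j},\qquad0\leqslant b_1\leqslant\dots\leqslant b_j\leqslant n .
\]
Such an element has cohomological degree $2\bigl(\sum a_i-\sum b_i-\binom{n+1}2\bigr)-j-1$. Summing over the sequences gives the series of Theorem D.

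Now grade $\mathcal K=\bigoplus\mathcal K_i$ by the number of factors $c_k$. This is possible since $I$ is generated by forms of degree $n+1$, and $d$ raises this degree by $1$. The Eagon--Northcott resolution is linear, so a class in $\mathrm{Tor}_{j+1}$ has $n+1+j$ factors, of which $j+1$ are $z$'s. Hence all reduced cohomology of $\mathcal K$ lies in $\mathcal K_n$.

Choose a homogeneous decomposition $\mathcal K_n=d\mathcal K_{n-1}\oplus\mathcal H\oplus\mathcal C$, where the first two summands make up the cocycles. Since $n\geqslant1$, the subspace $\R\oplus\mathcal H\oplus\mathcal C\oplus\mathcal K_{>n}$ is a subalgebra. Its inclusion is a quasi-isomorphism, and $\mathcal C\oplus\mathcal K_{>n}$ is an acyclic ideal in it. The quotient is $\R\oplus\mathcal H$ with zero differential and zero products.

So the fiber is formal over $\R$, and therefore over $\Q$ \cite{Su}, with trivial cup products. Such a space is rationally a wedge of spheres.\eproof

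Together with Lemma \ref{spheres} this determines all rational homotopy groups of $\F_{m,n}$. The Lie algebra $\pi_*(\Omega\F_{m,n})\otimes\Q$ maps onto the abelian Lie algebra $\pi_*(U)\otimes\Q$. The kernel is free, with a generator of degree $d-1$ for each $d$-sphere in Theorem D.

\section{Undecidability}

In this section $n\geqslant1$, cohomology is integral, and we treat the general and the self-adjoint case together. Fix a base point in $E_0$. Let $\mathcal P\to B$ be the path fibration, and let $\mathcal W_r\subset\mathcal P$ be the preimage of $E_r$. Then $\mathcal W_n$ is the homotopy fiber of $E_n\to B$. A class $u\in H^{d+1}(B,E_n)$ with $d>0$ pulls back to a class
\[
\bar u\in H^{d+1}(\mathcal P,\mathcal W_n)=H^d(\mathcal W_n).
\]
Call $u$ \emph{reducible} if its image in $H^*(B,E_{n-1})$ belongs to $H^{>0}(B)\cdot H^*(B,E_{n-1})$.

\claim{Lemma}{products}
\emph{If $u$ and $u'$ are reducible, then $\bar u\,\bar u'=0$.}

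\proof
Classes from $H^{>0}(B)$ vanish on the contractible space $\mathcal P$. So $\bar u$ and $\bar u'$ vanish on $\mathcal W_{n-1}$, and come from $H^*(\mathcal W_n,\mathcal W_{n-1})$. By excision and Lemma \ref{thom}, every element of this ring is a multiple of the Thom class of the pull-back of the bundle $EL\times_LN$ to the part of $\mathcal P$ over $O_n$. It is enough to check that the Euler class of this pull-back is zero, since then the Thom class has zero square.

In the self-adjoint case the identity matrix is a nowhere zero section. In the general case the Euler class $\prod(y_j-x_i)$ is supersymmetric. So it is a polynomial in the classes $c_k$, and vanishes over $\mathcal P$.\eproof

For a product $\Pi$ of based spheres, let $\Pi^\circ$ be its \emph{fat wedge}, the set of points with at least one coordinate at the base point. The space $\Pi$ is obtained from $\Pi^\circ$ by attaching one cell.

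\claim{Lemma}{forcing}
\emph{For arbitrarily large $d$ there are a product $\Pi$ of spheres of total dimension $d+1$, a based map $\varphi\colon(\Pi,\Pi^\circ)\to(E_{n+1},E_n)$, and a reducible class $u\in H^{d+1}(B,E_n)$ with non-zero value on $\Pi$.}

\proof
By Lemma \ref{spheres}, over every sphere of large even dimension (odd dimension, in the self-adjoint case) there is a homotopically non-trivial family in $\F_{1,1}$ (in $\hat\F_1$) which is invertible at the base point. Take $n+1$ such families over spheres $S^{j_0},\dots,S^{j_n}$. Let $\varphi$ be their direct sum over $\Pi=\prod S^{j_r}$, with a fixed surjective operator of index $m-n$ added in the general case. Then $\varphi$ maps $\Pi$ to $E_{n+1}$ and $\Pi^\circ$ to $E_n$, and a homotopy of pairs makes it based. Let $z_r\in H^{j_r}(\Pi)$ be the generators.

In the general case take all $j_r=2s$ with $s>m$, and let $u=\det(c_{s+a-b})_{0\leqslant a,b\leqslant n}$. This is a maximal minor of (\ref{hankel}). The spaces $E_r$ have no odd cohomology, so in even degrees $H^*(B,E_r)$ is the kernel of the restriction to $E_r$. In particular $u\in H^*(B,E_n)$. The cofactors of the last column are maximal minors of the matrix (\ref{hankel}) for $(m-1,n-1)$. So $u$ is reducible. On $\Pi$ only the classes $c_k$ with $k$ divisible by $s$ can be non-zero. Since $s>n$, we get $\varphi^*u=\varphi^*c_s^{\,n+1}$. Finally $\varphi^*c_s=\sum\kappa_rz_r$ with all $\kappa_r\ne0$, and so $\varphi^*u\ne0$.

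In the self-adjoint case take distinct odd $j_r$. Let $v_r$ be the exterior generator of degree $j_r$ of $H^*(B)=H^*(U)$. Since $O_r\simeq BU(r)$ has no odd cohomology, $v_r$ lifts to $H^*(B,O_r)$. Let $u\in H^*(B,E_n)$ be the product of these lifts. Its image in $H^*(B,E_{n-1})$ is a multiple of $v_n$, so $u$ is reducible. We have $\varphi^*v_r=\kappa_rz_r$ modulo products, with $\kappa_r\ne0$. Hence $\varphi^*u=\prod\kappa_rz_r\ne0$.\eproof

\claim{Lemma}{diophantine}
\emph{Fix an integer $D\ne0$. From a Diophantine equation one can effectively construct a system with integer coefficients}
\begin{equation}\label{system}
\sum\nolimits_{i,j}a^l_{ij}\,x_iy_j=b^l,\qquad l=1,\dots,k,
\end{equation}
\emph{with two properties. If the equation has an integer solution, then so does the system. If the system has a rational solution with all products $x_iy_j$ in $D^{-1}\Z$, then the equation has an integer solution.}

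\proof
By introducing new unknowns, replace the equation by a system of equations of the forms $t_i=1$, $t_i+t_j=t_h$ and $t_it_j=t_h$. Choose $M$ with $2^M>|D|$. For each of the present unknowns add unknowns and equations defining its powers up to the $M$-th. A rational number whose $M$-th power lies in $D^{-1}\Z$ is an integer. So every solution in $D^{-1}\Z$ is integral.

Now replace each linear term $t_i$ by $x_iy_0$ and each product $t_it_j$ by $x_iy_j$. Add the equations $x_0y_0=1$ and $x_iy_0=x_0y_i$. An integer solution $t$ gives the solution $x=y=(1,t)$. Conversely, given a solution $x,y$, put $t_i=x_iy_0$. Then $t_it_j=x_iy_0\,x_0y_j=x_iy_j$, so $t$ solves the previous system.\eproof

\claim{Theorem}{undecidable}
\emph{Theorem E holds.}

\proof
Apply Lemma \ref{forcing} twice, with $d\ne d'$ and $d,d'\geqslant2$. We get products $\Pi,\Pi'$, classes $u,u'$, and a family $\varphi$ over $X_0=\Pi\vee\Pi'$. Let $\alpha\in\pi_d(\Pi^\circ)$ and $\alpha'\in\pi_{d'}(\Pi'^{\,\circ})$ be the attaching maps of the top cells. Let $D\ne0$ be the product of the values of $u$ on $\Pi$ and of $u'$ on $\Pi'$. By Lemma \ref{spheres} the kernel of
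\begin{equation}\label{boundary}
\pi_{d+d'}(B,E_n)=\pi_{d+d'-1}(\mathcal W_n)\longrightarrow\pi_{d+d'-1}(E_n)
\end{equation}
is finite. Let $\nu$ be its order. All these data are fixed once and for all.

Given a system (\ref{system}), let $Y$ be the wedge of $\Pi^\circ$, of $\Pi'^{\,\circ}$, of one $d$-sphere $\sigma_i$ for each $x_i$, and of one $d'$-sphere $\tau_j$ for each $y_j$. Using Whitehead products, put
\[
\theta_l=\sum\nolimits_{i,j}a^l_{ij}\,[\sigma_i,\tau_j]-b^l\,[\alpha,\alpha']\ \in\ \pi_{d+d'-1}(Y).
\]
Let $g\colon Y\to X_0$ be the inclusion on the fat wedges and constant on the spheres. Since $\alpha$ is null-homotopic in $\Pi$, we can fix a null-homotopy of $[\alpha,\alpha']$ in $X_0$. It gives a null-homotopy of each $g\circ\theta_l$. Let $X$ be obtained from $Y$ by attaching cells along the classes $\nu\theta_l$. Extend $g$ over each cell by $\nu$ copies of the corresponding null-homotopy.

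The attaching maps and their extensions are sums of copies of finitely many fixed maps. So, as in \cite{C}, a triangulation of $X$ and a simplicial representative of $g$ can be constructed effectively from the system.

Suppose that (\ref{system}) has an integer solution. Define $f\colon Y\to E_n$ as $\varphi$ on the fat wedges, as $x_i\,\varphi_*\alpha$ on $\sigma_i$, and as $y_j\,\varphi_*\alpha'$ on $\tau_j$. Then $f$ is homotopic in $B$ to $\varphi\circ g$, and $f_*\theta_l=0$ by bilinearity. For a cell attached along $\theta_l$, the obstruction to extending this deformation lies in the kernel of (\ref{boundary}). For the cell of $X$ it is $\nu$ times as large, and so is zero. Hence $\varphi\circ g$ can be deformed into $E_n$.

Conversely, suppose that $\varphi\circ g$ is homotopic to some $f\colon X\to E_n$. By the last claim of Lemma \ref{spheres} we may take the homotopy to be based. It lifts $f_*\sigma_i$ and $f_*\tau_j$ to elements $\tilde\sigma_i,\tilde\tau_j$ of the homotopy groups of $\mathcal W_n$. Together with the top cells of $\Pi$ and $\Pi'$, it also lifts $f_*\alpha$ and $f_*\alpha'$ to elements $\tilde\alpha,\tilde\alpha'$.

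The homotopy on $\Pi^\circ$ extends to a homotopy from $\varphi|_\Pi$ to a map of pairs $(\Pi,\Pi^\circ)\to(B,E_n)$ whose top cell represents $\tilde\alpha$. Therefore $\bar u(\tilde\alpha)$ is, up to sign, the value of $u$ on $\Pi$, whatever $f$ is. The same applies to $\tilde\alpha'$. So $\bar u(\tilde\alpha)\,\bar u'(\tilde\alpha')=\pm D$.

Consider the element
\[
\omega_l=\sum a^l_{ij}\,[\tilde\sigma_i,\tilde\tau_j]-b^l\,[\tilde\alpha,\tilde\alpha']\ \in\ \pi_{d+d'-1}(\mathcal W_n).
\]
Since $f$ is defined on $X$, the element $\nu\omega_l$ lies in the kernel of (\ref{boundary}), and so $\nu^2\omega_l=0$. Hence the map from a wedge of spheres to $\mathcal W_n$ given by $\tilde\sigma_i,\tilde\tau_j,\tilde\alpha,\tilde\alpha'$ extends over a cell attached by this combination of Whitehead products. Evaluate $\bar u\,\bar u'$ on that cell. Since $d\ne d'$, Lemma \ref{products} gives
\[
\sum a^l_{ij}\ \bar u(\tilde\sigma_i)\,\bar u'(\tilde\tau_j)=b^l\ \bar u(\tilde\alpha)\,\bar u'(\tilde\alpha').
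\]
So $x_i=\bar u(\tilde\sigma_i)/\bar u(\tilde\alpha)$ and $y_j=\bar u'(\tilde\tau_j)/\bar u'(\tilde\alpha')$ solve (\ref{system}), and all products $x_iy_j$ lie in $D^{-1}\Z$.

For the systems of Lemma \ref{diophantine} we conclude that $\varphi\circ g$ can be deformed into $E_n$ if and only if the given Diophantine equation has an integer solution. The latter problem is undecidable by Matiyasevich's theorem \cite{Mat}.\eproof

\head{Remark.}
All Koschorke obstructions vanish for the families in this proof. More generally, let a cohomology class of $B$ vanish on $E_n$. In degrees other than $d+d'$ its pull-back to $X$ is detected on $Y$, which is mapped into $E_n$. In degree $d+d'$ the pull-back is zero because $\dim X_0<d+d'$.

\end{document}
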